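\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\pa}{\partial}
\newcommand{\qed}{\hfill$\blacksquare$}

\title{A short proof of propagation of chaos\\ for topological interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ particles, each of which adopts at random times the velocity of
a partner selected by its proximity rank. Degond and Pulvirenti proved that
chaos propagates in this system, with an explicit rate, when the weight on
the ranks is analytic. We give an elementary proof of their theorem, which
uses only two derivatives of the weight. It consists of a Taylor expansion
and one scalar differential inequality.
\end{abstract}

\section{Introduction}

A particle system propagates chaos if any fixed number of its particles,
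independent at time zero, remain independent at later times as the size of
the system goes to infinity. This property justifies replacing the system by
one kinetic equation. Kac's stochastic model \cite{Kac} and Lanford's theorem
for hard spheres \cite{Lanford} are classical instances; for mean-field
models see \cite{Sznitman}.

In these examples particles interact in pairs. Field data on starling flocks
\cite{Ballerini} suggest a different rule, called topological: the influence
of a neighbor is set by how many individuals are closer than it is. Kinetic
equations for such rules were obtained formally by Haskovec \cite{Haskovec}
for a deterministic dynamics (see \cite{BCR} for a rigorous derivation), and
by Blanchet and Degond \cite{BD} for a jump process in which partners are
drawn according to a weight $K$ on the ranks. Degond and Pulvirenti \cite{DP}
proved that this process propagates chaos when $K$ is analytic. Degond,
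Pulvirenti and Rossi \cite{DPR} later proposed a second approach, based on a
joint process for the system and $N$ independent copies of the limit process.
Their statement covers Lipschitz weights and has the better rate $N^{-1/2}$;
we comment on their argument at the end of Section~\ref{sec:conv}.

Our aim is a simpler proof of the main theorem of \cite{DP}, with the same
norm, the same exponent and the same range of times.

The obstacle is that a rank depends on all the particles, so the evolution of
the $j$-particle marginal involves the whole $N$-particle law. In \cite{DP},
$K$ is expanded in powers of the rank. This gives a hierarchy in which each
equation contains all the higher marginals. The hierarchy is solved by a
series on a short time interval, and the estimate is then iterated.

We expand $K$ around the \emph{limiting value} of the rank, and stop at first
order. The linear term involves one extra particle. The remainder is bounded
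by a square, whose mean involves only four particles, whatever the value of
$j$. Hence the error on the $j$-th marginal is driven by the errors on the
marginals of order $j+1$, $j+2$ and $4$. A weighted supremum of these errors
then obeys an inequality of Osgood type \cite{Osgood}, which is integrated
explicitly for all times. No series, iteration or coupling is needed, and it
is enough that $K\in C^2$.

Some ingredients have precedents. Arnese and Lacker \cite{AL} expand a
nonlinear interaction around its limit inside a hierarchy, for diffusions and
in relative entropy. They estimate the remainder by a separate analysis on
the space of measures, whereas here it is absorbed by the hierarchy itself.
The second moment computation is the usual one in the law of large numbers,
as in \cite{Sznitman,DPR}. The weight $2^j$, and the use of the trivial bound
on marginals of high order, come from \cite{DP}.

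\section{The model}

We follow the setting of \cite{BD,DP}. Particle $i\in\{1,\dots,N\}$ has state
$z_i=(x_i,v_i)$, with position in $\R^d$ or in the $d$-dimensional torus and
velocity in $\R^d$. We write $Z_j=(X_j,V_j)=(z_1,\dots,z_j)$ and
\[
n=N-1 .
\]
The weight is a function $K\in C^2([0,1])$ with $K\ge0$ and $\int_0^1K=1$. It
enters the estimates through the constant
\[
B=2\|K\|_\infty+4\|K'\|_\infty+4\|K''\|_\infty .
\]
For $k\ne i$, the normalized rank of $k$ seen from $i$, and the probability
that $i$ selects $k$, are
\[
r(i,k)=\frac1n\sum_{l\ne i}\mathbf 1_{\{|x_i-x_l|\le|x_i-x_k|\}},
\qquad
\pi_{i,k}=\frac{K(r(i,k))}{\sum_{h=1}^nK(h/n)} .
\]
Comparing the denominator with $n\int_0^1K$, we get
\begin{equation}\label{riemann}
\Big|1-\frac1n\sum_{h=1}^nK(h/n)\Big|\le\frac{\|K'\|_\infty}{n}.
\end{equation}
We always take $N>\|K'\|_\infty+3$, so that the denominator is positive and
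$N\ge4$.

The particles move freely between jumps. At rate one, each particle $i$ draws
a partner $k$ with probability $\pi_{i,k}$ and takes its velocity. If
$\Phi^{i,k}$ denotes the function $\Phi$ with the argument $v_i$ replaced by
$v_k$, the generator is
\begin{equation}\label{gen}
L_N\Phi=\sum_{i=1}^Nv_i\cdot\nabla_{x_i}\Phi
+\sum_{i=1}^N\sum_{k\ne i}\pi_{i,k}\,(\Phi^{i,k}-\Phi).
\end{equation}
The initial law is $f_0^{\otimes N}$, with $f_0\in L^1$ a probability
density. The law $W^N(t)$ at time $t$ is symmetric in the particles. Its
$j$-particle marginal is denoted by $f^N_j(t)$, with the convention $f_j^N=0$
for $j>N$.

Ties between distances can be ignored. Indeed, given the jump times and the
initial velocities, $X_N(t)-X_N(0)$ has finitely many possible values, while
$X_N(0)$ has a density. So there is almost surely no tie at a given time or
at a jump time, and the numbers $r(i,k)$, $k\ne i$, are a permutation of
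$1/n,\dots,n/n$.

\section{Kinetic description}

For a probability density $f(x,v)$, set
\[
\rho(x)=\int f(x,v)\,dv,\qquad M_\rho(x,R)=\int_{|x-y|\le R}\rho(y)\,dy .
\]
If the particles are independent with law $f$, the rank $r(i,k)$ is close to
$M_\rho(x_i,|x_i-x_k|)$. This suggests the equation found in \cite{BD}:
\begin{equation}\label{kin}
\begin{gathered}
(\pa_t+v\cdot\nabla_x+1)f=G[f],\qquad f(0)=f_0,\\
G[f](x,v)=\rho(x)\int K\big(M_\rho(x,|x-y|)\big)f(y,v)\,dy .
\end{gathered}
\end{equation}
Under $\rho(y)\,dy$ the variable $M_\rho(x,|x-y|)$ is uniform on $[0,1]$, so
$G$ maps probability densities to probability densities. On this set $G$ is
Lipschitz in $L^1$, with constant $2\|K\|_\infty+\|K'\|_\infty$. The
contraction principle therefore gives a unique global mild solution, a curve
of probability densities continuous in $L^1$. From now on $f$ is this
solution.

\section{Hierarchies}

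We have to estimate
\[
\Delta^N_j(t)=f^N_j(t)-f(t)^{\otimes j},\qquad
\delta_j(t)=\|\Delta^N_j(t)\|_{L^1}\le2 .
\]
The marginals have a singular part, since velocities are copied. As in
\cite{DP}, $\|\cdot\|_{L^1}$ therefore means the total variation norm. It is
the supremum of the integrals against $\Phi\in C_c^\infty$ with $|\Phi|\le1$.
In particular $\delta_j$ is lower semicontinuous in $t$, and
\begin{equation}\label{D}
D(t)=\frac1n+\sup_{j\ge1}2^{-j}\delta_j(t)
\end{equation}
is bounded and measurable.

Let $\E_t$ and $\Eb_t$ be the averages with respect to $W^N(t)$ and
$f(t)^{\otimes N}$. By symmetry, if a bounded Borel function $\psi$ depends
on only $p$ of the particles, then
\begin{equation}\label{compare}
|\E_t\psi-\Eb_t\psi|\le\|\psi\|_\infty\,\delta_p(t).
\end{equation}

Fix $t>0$, $j\le N-2$ and a test function $\Phi(Z_j)\in C_c^\infty$ with
$|\Phi|\le1$. For $0\le\tau\le t$, put
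\[
\Phi_\tau(Z_j)=e^{-j(t-\tau)}\,\Phi\big(X_j+(t-\tau)V_j,V_j\big).
\]
Then $|\Phi_\tau|\le1$ and
$(\pa_\tau+\sum_{i\le j}v_i\cdot\nabla_{x_i}-j)\Phi_\tau=0$. Since
$\sum_{k\ne i}\pi_{i,k}=1$, \eqref{gen} yields
\[
\E_t\Phi=\E_0\Phi_0+\sum_{i=1}^j\int_0^t
\E_\tau\Big[\sum_{k\ne i}\pi_{i,k}\Phi_\tau^{i,k}\Big]d\tau .
\]
In the same way, \eqref{kin} and the product rule for $f^{\otimes j}$ yield
\[
\Eb_t\Phi=\Eb_0\Phi_0+\sum_{i=1}^j\int_0^t
\Eb_\tau\big[K(m_i)\Phi_\tau^{i,j+1}\big]d\tau ,
\]
where $m_i=M_{\rho(\tau)}(x_i,|x_i-x_{j+1}|)$. The initial terms are equal,
so
\begin{equation}\label{duhamel}
\E_t\Phi-\Eb_t\Phi=\sum_{i=1}^j\int_0^t\mathcal E_i(\tau)\,d\tau ,
\end{equation}
with the error term
\[
\mathcal E_i(\tau)=\E_\tau\Big[\sum_{k\ne i}\pi_{i,k}\Phi_\tau^{i,k}\Big]
-\Eb_\tau\big[K(m_i)\Phi_\tau^{i,j+1}\big].
\]

\section{Estimates of the error term}

We fix $i\le j$ and $\tau$, drop the time from the notation, and abbreviate
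\[
r=r(i,j+1),\qquad m=m_i,\qquad \psi=\Phi^{i,j+1}_\tau .
\]
Both $m$ and $\psi$ depend on $Z_{j+1}$ only, and $|\psi|\le1$.

We first reduce the sum over partners to one term. Since $K\ge0$, the sum
$\sum_{k\ne i}|\pi_{i,k}-K(r(i,k))/n|$ equals the left side of
\eqref{riemann}. By symmetry, the $n$ numbers
$\E[K(r(i,k))\Phi_\tau^{i,k}]$ all equal $\E[K(r)\psi]$, except possibly the
$j-1$ with $k\le j$. Therefore
\begin{equation}\label{partner}
\Big|\E\Big[\sum_{k\ne i}\pi_{i,k}\Phi_\tau^{i,k}\Big]-\E[K(r)\psi]\Big|
\le\frac{\|K'\|_\infty+2(j-1)\|K\|_\infty}{n}.
\end{equation}

It remains to compare $\E[K(r)\psi]$ with $\Eb[K(m)\psi]$. We use
\begin{equation}\label{taylor}
|K(r)-K(m)-K'(m)(r-m)|\le\tfrac12\|K''\|_\infty(r-m)^2
\end{equation}
and
\[
r-m=\frac1n\sum_{l\ne i}\xi_l,\qquad
\xi_l=\mathbf 1_{\{|x_i-x_l|\le|x_i-x_{j+1}|\}}-m .
\]
Here $|\xi_l|\le1$ and, by the definition of $m$,
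\begin{equation}\label{centered}
\int\xi_l\,f(z_l)\,dz_l=0\qquad\text{for } l\ne i,\,j+1 .
\end{equation}

\emph{Order zero.} By \eqref{compare},
\begin{equation}\label{zero}
\big|\E[K(m)\psi]-\Eb[K(m)\psi]\big|\le\|K\|_\infty\,\delta_{j+1}.
\end{equation}

\emph{Order one.} For $l>j+1$, the function $K'(m)\psi\,\xi_l$ depends on
$j+2$ particles, and its $\Eb$-average vanishes by \eqref{centered}. There
are $j$ other values of $l$. Thus \eqref{compare} gives
\begin{equation}\label{one}
\big|\E[K'(m)(r-m)\psi]\big|\le\|K'\|_\infty\Big(\delta_{j+2}+\frac jn\Big).
\end{equation}

\emph{Remainder.} If $i,j+1,l,l'$ are distinct, the function $\xi_l\xi_{l'}$
depends on four particles, and its $\Eb$-average vanishes by
\eqref{centered}. There are at most $3n$ other pairs $(l,l')$. Thus
\eqref{compare} gives
\begin{equation}\label{two}
\E[(r-m)^2]\le\delta_4+\frac3n .
\end{equation}

Combining \eqref{partner}, \eqref{taylor} and \eqref{zero}--\eqref{two}, we
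find
\[
|\mathcal E_i|\le\|K\|_\infty\delta_{j+1}+\|K'\|_\infty\delta_{j+2}
+\tfrac12\|K''\|_\infty\delta_4+\frac{Bj}{n}\le 2^jBD .
\]
The last step uses $\delta_p\le2^p(D-1/n)$, $8\le4\cdot2^j$ and $j\le2^j$.
Inserting this in \eqref{duhamel} and taking the supremum over $\Phi$, we
have proved the following.

\medskip
\noindent{\bf Proposition 1.} {\it For $t\ge0$ and $1\le j\le N-2$,}
\[
\delta_j(t)\le j\,2^jB\int_0^tD(\tau)\,d\tau .
\]

\section{Convergence}\label{sec:conv}

\noindent{\bf Theorem 1.} {\it Let $\theta(t)=e^{-Bt/\log2}$. For
$N>\|K'\|_\infty+3$, $t\ge0$ and $j\ge1$,
\begin{equation}\label{main}
\|\Delta^N_j(t)\|_{L^1}\le4j\,2^j\Big(\frac1{N-1}\Big)^{\theta(t)} .
\end{equation}
Suppose in particular that $K(x)=\sum_{p\ge0}a_px^p$ with
$A=\sum_{p\ge0}|a_p|8^p<\infty$. Then for every $T>0$ there is $N(T)$ such
that, for all $\alpha>\log2$, $t\in[0,T]$, $j\ge1$ and $N>N(T)$,}
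\begin{equation}\label{DPbound}
\|\Delta^N_j(t)\|_{L^1}\le2^j\Big(\frac1{N-1}\Big)^{e^{-\alpha(8At+1)}} .
\end{equation}

\noindent{\bf Remark.} {\it The second assertion is Theorem~1 of \cite{DP},
with a threshold $N(T)$ that does not depend on $\alpha$. As there, the
exponent decays with time.}

\medskip
\noindent{\bf Proof.} We obtain \eqref{main} from a differential inequality,
and then compare the constants.

\subsection{A differential inequality}

Define
\[
u(t)=\min\Big\{1,\ \frac1n+B\int_0^tD(\tau)\,d\tau\Big\}.
\]
We have
\begin{equation}\label{all}
\delta_j(t)\le j\,2^ju(t)\qquad\text{for every } j\ge1 .
\end{equation}
Indeed, if $u(t)=1$ or $j\ge n$ the right side is at least $2$, and otherwise
Proposition~1 applies.

If $j\le\log_2(2/u)$, then \eqref{all} gives
$2^{-j}\delta_j\le u\log_2(2/u)$. For larger $j$ the same bound holds,
because $2^{-j}\delta_j\le2^{1-j}<u$ and $u\le1$. Since also $1/n\le u$, it
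follows from \eqref{D} that $D\le u\log_2(4/u)$. The Lipschitz function $u$
therefore satisfies, almost everywhere,
\[
u'\le B\,u\log_2(4/u).
\]
For $w=\log_2(4/u)$ this reads $w'\ge-(B/\log2)\,w$. Hence
\[
w(t)\ge\theta(t)\,w(0)\ge\theta(t)\log_2n ,
\]
that is, $u(t)\le4n^{-\theta(t)}$. Together with \eqref{all}, this is
\eqref{main}.

\subsection{Analytic weights}

Choose $N(T)\ge\|K'\|_\infty+3$ so that $4(1+\log_2n)\le n^{\theta(T)/2}$ for
all $N>N(T)$. For such $N$ and $t\le T$,
\begin{equation}\label{half}
\delta_j(t)\le2^jn^{-\theta(t)/2}.
\end{equation}
This follows from \eqref{main} if $j\le1+\log_2n$, and for larger $j$ the
right side exceeds $2$. Finally,
\[
B\le\sum_{p\ge0}|a_p|\big(2+4p+4p(p-1)\big)
=\sum_{p\ge0}|a_p|(2+4p^2)\le2A .
\]
Since $\alpha>\log2>1/2$, we have $8\alpha A\ge2A/\log2\ge B/\log 2$ and
$e^{-\alpha}<1/2$. So $e^{-\alpha(8At+1)}\le\theta(t)/2$, and \eqref{half}
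implies \eqref{DPbound}. \qed

\medskip
\noindent{\bf Remark.} {\it There is a reason to work with marginals only: in
any coupling of $W^N(t)$ with $f(t)^{\otimes N}$, $t>0$, the mean fraction of
particles whose two states differ stays away from zero. Indeed, for large $N$
a given particle is copied at rate at most $c=2\|K\|_\infty$. With
probability at least $q=te^{-(1+c)t}$ it jumps before time $t$ and before
being copied, and its initial velocity is lost. So $V_N(t)$ has on average at
most $(1-q)N$ distinct entries, while under $f(t)^{\otimes N}$ all velocities
are distinct. The mean fraction is thus at least $q$.

The argument in the arXiv version of \cite{DPR} bounds this fraction by
$O(N^{-1/2})$, using a joint generator in which one jump kernel,
$\mathcal E^N_i$ in the notation there, is a signed measure. It therefore
appears to need an additional step. This does not contradict the estimate on
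marginals stated in \cite{DPR}, and it plays no role in the proof above.}

\end{document}
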